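\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\adseed}{\textsc{AdSeed}}
\newcommand{\maxc}{\textsc{Max-k-Coverage}}

\title{Limitations of Two Stages:\\ Adaptive Seeding Admits $1/2$ but Not $1-1/e$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study adaptive seeding, where part of a budget is spent on accessible
vertices of a network, and the rest on those of their neighbors who turn out to
be available. For monotone submodular objectives, Badanidiyuru, Papadimitriou,
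Rubinstein, Seeman and Singer gave a $(1-1/e)^2$-approximation. This left open
whether the ratio $1-1/e\approx0.632$ of ordinary seeding can be reached.

We show that it cannot. Approximating adaptive seeding within $0.631$ is
NP-hard, even for coverage functions, and hence for the independent cascade
model. In the other direction, we give a $(1/2-\varepsilon)$-approximation for
every monotone submodular objective, improving on $(1-1/e)^2\approx0.400$.

Finally, we explain why the ratio $1/2$ is out of reach if availability is
correlated or if the vertices have different costs.
\end{abstract}

\section{Introduction}
A company that wants to start a word-of-mouth campaign can seldom contact the
most influential people in a network. It can contact its own customers, and ask
them to invite their friends. The \emph{adaptive seeding} problem (\adseed) of
Seeman and Singer~\cite{SS13} models this situation. In the first stage we pay
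some of the accessible vertices. Each of their neighbors then becomes available
independently, with a known probability. In the second stage we spend what is
left of the budget on available neighbors, who become the seeds.

When the seeds can be chosen directly, the situation is well understood.
Influence is monotone and submodular in the standard diffusion
models~\cite{KKT03}, the greedy algorithm obtains $1-1/e$ for every such
function~\cite{NWF78}, and any better constant is NP-hard already for
\maxc~\cite{Feige98}. This hardness carries over to \adseed. On the algorithmic
side, Badanidiyuru et al.~\cite{BPRSS16} obtained $(1-1/e)^2$, and Horel and
Singer~\cite{HS15} obtained $1-1/e$ for additive objectives. To our knowledge,
neither bound for the general problem has been improved since. The basic
question is therefore whether the second stage costs anything at all: does
\adseed{} have a $(1-1/e)$-approximation?

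Our reduction has a parallel in the work of Schoenebeck, Tao and Yu~\cite{STY20} on
one-stage seeding in undirected networks. They observe that the ratio of the
greedy algorithm for \maxc{} is tight only in a very even configuration, and
that any quantified departure from it changes the ratio. They then show that
the undirected linear threshold model forces such a departure. In their setting
it is the \emph{instance} that cannot be even, and the algorithm gains. In ours
the roles are exchanged. On a hard coverage instance, a
\emph{solution} reaches $1-1/e$ only if it is spread evenly and thinly. We
arrange that spreading it requires many first-stage vertices, each of which is
rarely useful, and the algorithm loses.

\subsection{Our Results}
Our first result answers the question in the negative. It is NP-hard to
approximate \adseed{} within $0.631$, even if the objective is a coverage
function (Theorem~\ref{thm:upper}). The margin below $1-1/e$ is small, but it
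is an absolute constant, and the instances have unit costs and independent
availability.

Our second result is a randomized polynomial-time
$(1/2-\varepsilon)$-approximation for all monotone submodular objectives
(Theorem~\ref{thm:lower}). The algorithm is built around the obstacle in the
first result, namely first-stage vertices that are used rarely but heavily. We
show that their contribution can be charged to a greedy solution that uses few
first-stage vertices and a small random sample of the available neighbors.

Table~\ref{tab} lists these bounds together with those for two more general
models. We do not determine the exact approximation threshold, which lies
between $1/2$ and $0.631$.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|}
\hline
Setting & Achievable & Hard to exceed\\
\hline
\adseed, earlier work~\cite{BPRSS16,Feige98} & $(1-1/e)^2\approx0.400$ & $1-1/e\approx0.632$\\
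\adseed, this paper & $1/2$ & $0.631$\\
\hline
Correlated availability (Sect.~\ref{sect:alt}) & & $(1-1/e)^2$\\
Non-uniform costs (Sect.~\ref{sect:alt}; see also~\cite{RSS15}) & & $1-e^{-(1-1/e)}\approx0.469$\\
\hline
\end{tabular}
\caption{Approximation ratios, up to an arbitrarily small constant.}
\label{tab}
\end{table}

\subsection{Related Work}
Seeman and Singer~\cite{SS13} introduced \adseed{} and gave a constant-factor
approximation for the standard influence models. The algorithm
of~\cite{BPRSS16} builds its solution from blocks of constant size, and we
borrow this device. Rubinstein, Seeman and Singer~\cite{RSS15} studied the
version with non-uniform costs. There, a first-stage vertex can be as expensive
as many of its neighbors together, and one can nest a coverage instance inside
another. We do not claim this nesting as new. With unit costs, a first-stage
vertex whose many neighbors are always used is almost free. The new part of our
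reduction is a way of using independent availability to make it expensive.

Our algorithm also draws on several known techniques: taking a random step from
an optimal direction~\cite{BFNS14}, replacing elements of a second-stage
solution~\cite{SZKK17}, sample averages for two-stage programs~\cite{CCP05},
and the fact that a greedy run on a random sample is unchanged by an element
that it rejects~\cite{BENW15,MZ15}.

For one-stage seeding, Khanna and Lucier~\cite{KL14} and Schoenebeck, Tao and
Yu~\cite{STY20} showed how undirected graphs move the greedy ratio away from
its generic value. Liu and Tao~\cite{LT26} give recent hardness results for
acyclic graphs. A different adaptive model, in which the seeds are chosen one
by one while the cascade is observed, is studied in~\cite{PC19,AH26}. Bounds
for that model do not concern \adseed.

\section{Preliminaries}
\subsection{Adaptive Seeding}
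\begin{definition}
An instance of \adseed{} consists of a set $X$ of first-stage vertices, a set
$V$ of second-stage vertices, a neighborhood $\Gamma(x)\subseteq V$ for each
$x\in X$, a probability $p_v$ for each $v\in V$, a budget $k$, and a value
oracle for a monotone submodular $f:2^V\to\mathbb{R}_{\ge0}$ with
$f(\emptyset)=0$. The set $R$ of \emph{available} vertices contains each $v$
independently with probability $p_v$. A \emph{policy} first \emph{opens} a set
$S\subseteq X$, then observes $R\cap\Gamma(S)$, and then selects
$T\subseteq R\cap\Gamma(S)$ with $|S|+|T|\le k$. Its value is $\E f(T)$, and
$\OPT$ is the largest value of a policy.
\end{definition}

An approximation algorithm must carry out both stages in polynomial time. We
write $n=|X|+|V|$ and $f(B\mid Z)=f(B\cup Z)-f(Z)$. We will use the following
standard fact.

\begin{lemma}\label{lem:sub}
Let $B'$ be a random subset of a fixed set $B$ that contains each element with
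probability at least $\theta$. Then $\E f(B')\ge\theta f(B)$.
\end{lemma}
\begin{proof}
Order $B$, and let $g_v\ge0$ be the marginal value of $v$ given its
predecessors in $B$. Then $f(B)=\sum_{v\in B}g_v$, and submodularity gives
$f(B')\ge\sum_{v\in B'}g_v$.
\end{proof}

\subsection{Hard Instances of \maxc}
We use Feige's theorem in the form that covers all numbers of sets at once.

\begin{theorem}[\cite{Feige98}; see \cite{FLT04} for this form]\label{thm:feige}
Fix $\varepsilon,c>0$. Given an integer $\kappa$, a set $U$, and a family
$\calC$ of subsets of $U$ that all have size $|U|/\kappa$, it is NP-hard to
distinguish the following cases.
\begin{itemize}
\item YES: some $\kappa$ sets of $\calC$ cover $U$.
\item NO: for every $j\le c\kappa$, any $j$ sets of $\calC$ cover at most a
$1-(1-1/\kappa)^j+\varepsilon$ fraction of $U$.
\end{itemize}
\end{theorem}

Instances with bounded $\kappa$ can be solved by enumeration, so we may assume
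that $\kappa$, and hence $|U|$, exceeds any given constant. Taking
$c=\ln(1/\varepsilon)$ and rescaling $\varepsilon$, we may then state the NO
case as follows:
\begin{equation}\label{eq:no}
\text{for all $j\ge0$, any $j$ sets leave at least an $e^{-j/\kappa}-\varepsilon$
fraction of $U$ uncovered.}
\end{equation}
We will also use the tangent to $1-e^{-z}$ at $z=1$:
\begin{equation}\label{eq:tan}
1-e^{-z}\le1-\frac2e+\frac ze\qquad\text{for all real }z.
\end{equation}

\section{Upper Bound on Approximation Guarantee}\label{sect:upper}
In this section we prove that $1-1/e$ cannot be reached. We first need a lemma
that measures the loss caused by an uneven solution.

\begin{lemma}\label{lem:even}
Suppose that \eqref{eq:no} holds. Let $\tau_C\ge0$ for $C\in\calC$, and let $u$
be uniform in $U$. Then
\[
\E_u\exp\Big(-\sum_{C\ni u}\tau_C\Big)\ge
\exp\Big(-\frac1\kappa\sum_{C}(1-e^{-\tau_C})\Big)-\varepsilon.
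\]
\end{lemma}
\begin{proof}
Choose each $C$ independently with probability $1-e^{-\tau_C}$, and let $J$ be
the number of chosen sets. The left side is the expected uncovered fraction of
$U$. By \eqref{eq:no} and Jensen's inequality, it is at least
$\E e^{-J/\kappa}-\varepsilon\ge e^{-\E J/\kappa}-\varepsilon$.
\end{proof}

Thus an effort $\tau$ placed on a single set counts only as $1-e^{-\tau}$. To
avoid this loss, the effort must be divided among many sets.

\begin{theorem}\label{thm:upper}
For \adseed{} with a coverage function of total weight $r$, it is NP-hard to
distinguish $\OPT\ge(1-10^{-5})r$ from $\OPT\le0.6307r$. In particular, there
is no randomized polynomial-time $0.631$-approximation unless
$\mathrm{NP}=\mathrm{RP}$.
\end{theorem}

The instances are described next. We apply Theorem~\ref{thm:feige} so that
\eqref{eq:no} holds in the NO case with $\varepsilon=10^{-6}$. Throughout this
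section, $o(1)$ refers to $\kappa\to\infty$.

\begin{example}\label{ex}
Let $q$ be the smallest prime that is at least $6|U|/5$, and identify $U$ with
a subset of $\mathbb{F}_q$. Set
\[
\xi=1-\frac{|U|}q,\qquad \Lambda=\ln\frac1{1-\xi},\qquad
K=\frac{\kappa^2}{1-\xi},\qquad \rho=\frac{\kappa}{0.015K},\qquad
M=\Big\lfloor\frac1{4\rho}\Big\rfloor.
\]
By the prime number theorem, $1/6\le\xi\le1/6+o(1)$. Also $M<q$ and
$1/4-o(1)\le M\rho\le1/4$. Partition $\mathbb{F}_q$ into
$\lceil\kappa/(1-\xi)\rceil$ parts of size at most $|U|/\kappa$.

Let $\Omega$ be the set of polynomials of degree at most $10$ over
$\mathbb{F}_q$. For a uniform $\omega\in\Omega$, the values
$\omega(0),\dots,\omega(M)$ are uniform, and any $11$ of them are independent.

The instance consists of $r=10^{12}$ disjoint copies of a \emph{region}, and
the budget is $k=\lfloor0.982\,rK\rfloor$. The points of a region are
$\Omega\times U$, with equal weights that sum to $1$, and $f(T)$ is the weight
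covered by $T$. Below, $i$ ranges over the \emph{indices} $1,\dots,M$, $j$ over
$1,\dots,4$, and $C,C'$ over $\calC$. A region has three kinds of second-stage
vertices.
\begin{itemize}
\item For each part $P$, the \emph{generic} vertex $(P,C')$ covers
$\{\omega:\omega(0)\in P\}\times C'$.
\item The \emph{special} vertex $(i,C,C')$ covers
$\{\omega:\omega(i)\in C\}\times C'$.
\item For each $u\in U$, the \emph{trigger} $(i,j,u)$ covers
$\{\omega:\omega(i)\notin U\}\times U$.
\end{itemize}
Generic and special vertices are always available. Each trigger is available
with probability $\rho/(4|U|)$. A region also has three kinds of first-stage
vertices.
\begin{itemize}
\item The \emph{root} is adjacent to all generic vertices.
\item The \emph{door} $(i,C)$ is adjacent to the special vertices $(i,C,C')$,
$C'\in\calC$.
\item The \emph{key} $(i,j,C)$ is adjacent to the triggers $(i,j,u)$, $u\in C$.
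\end{itemize}
The construction takes polynomial time.
\end{example}

\paragraph{Proof Sketch of Theorem~\ref{thm:upper}}
In the YES case, about $K$ generic vertices cover a region. If a trigger is
available, it covers a $\xi$ fraction of the region, and $(1-\xi)K$ special
vertices cover exactly the rest. The budget is chosen so that the optimum needs
this saving.

In the NO case, generic vertices alone give the usual curve $1-e^{-z}$. To stay
at $1-1/e$ on the reduced budget, a policy has to reproduce the saving. It
reaches only part of the triggers, because the keys form a hard instance. It
also gains little from the special vertices. They avoid the points covered by
the trigger, but by Lemma~\ref{lem:even} they are efficient only when spread
over many doors, and each door must be paid for in advance.

We now give the details.

\begin{proposition}\label{prop:yes}
In the YES case, $\OPT\ge(1-10^{-5})r$.
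\end{proposition}
\begin{proof}
Fix $\kappa$ sets that cover $U$. In each region, open the root and all doors
and keys whose set $C$ belongs to this cover. This costs
$1+5M\kappa=1+0.075M\rho K\le1+0.01875K$ per region, and it gives access to
every trigger.

A region can be covered by at most $K+\kappa$ generic vertices. If it has an
available trigger, it can instead be covered by that trigger and
$\kappa^2=(1-\xi)K$ special vertices of the same index. This happens with
probability at least $1-e^{-M\rho}\ge0.22119$, independently for each region.
By Chebyshev's inequality, it happens in at least $0.221r$ regions with
probability at least $1-10^{-5}$. In that event all regions are covered at a
total cost of at most $rK(1.01875-0.221/6+o(1))\le k$.
\end{proof}

For the NO case, we replace the budget constraint by a price $\pi=1/(eK)$ per
vertex. Fix one region. In the next two propositions, $S$, $T$ and $f$ refer to
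this region only. Let $d_i$ be the number of open doors of index $i$. Call $i$
\emph{live} if some trigger of index $i$ lies in $R\cap\Gamma(S)$.

\begin{proposition}\label{prop:region}
In the NO case, every $T\subseteq R\cap\Gamma(S)$ satisfies
\[
f(T)-\pi|T|\le1-\frac2e+11\varepsilon+
\frac1e\sum_{i\text{ live}}\Big(\Lambda+\frac{0.015\,d_i}\kappa\Big).
\]
\end{proposition}
\begin{proof}
Let $I$ be the set of live indices. If $|I|\ge11$, the right side exceeds $1$,
since $11\Lambda\ge11\ln(6/5)>2$. So assume $|I|\le10$.

Let $\kappa\lambda(\omega)$ be the number of generic and special vertices of
$T$ that cover a point of $\{\omega\}\times U$. If $\omega(i)\in U$ for all
$i\in I$, then no trigger in $T$ covers such a point. Hence \eqref{eq:no} gives
\begin{equation}\label{eq:unc}
1-f(T)\ge\E_\omega\Big[\mathbf 1\{\omega(i)\in U\text{ for all }i\in I\}\,
e^{-\lambda(\omega)}\Big]-\varepsilon.
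\end{equation}
For $i\in I$, let $\kappa\tau_{i,C}$ be the number of special vertices
$(i,C,\cdot)$ in $T$. Let $n_0$ be the number of all other generic and special
vertices in $T$, and let $\lambda_0$ be their contribution to $\lambda$. Then
\[
\lambda(\omega)=\lambda_0(\omega)+\sum_{i\in I}\sum_{C\ni\omega(i)}\tau_{i,C}.
\]
Each of the $n_0$ vertices contributes with probability at most
$|U|/(\kappa q)=(1-\xi)/\kappa$. Whether it does is determined by one value
$\omega(h)$ with $h\notin I$, which is independent of $(\omega(i))_{i\in I}$.
So, given $(\omega(i))_{i\in I}$, the mean of $\lambda_0$ is at most $n_0/K$,
and the mean of $e^{-\lambda_0}$ is at least $e^{-n_0/K}$.

The values $\omega(i)$, $i\in I$, are independent. Each lies in $U$ with
probability $e^{-\Lambda}$, and is then uniform in $U$. Put
$s_i=\frac1\kappa\sum_C(1-e^{-\tau_{i,C}})$. Applying Lemma~\ref{lem:even} to
each $i\in I$ in \eqref{eq:unc}, we obtain
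\[
1-f(T)\ge e^{-n_0/K}\prod_{i\in I}e^{-\Lambda}\max\{e^{-s_i}-\varepsilon,0\}
-\varepsilon
\ge\exp\Big(-\frac{n_0}K-\sum_{i\in I}(\Lambda+s_i)\Big)-11\varepsilon.
\]
On the other hand,
$\pi|T|\ge\frac{n_0}{eK}+\frac{1-\xi}{e\kappa}\sum_{i\in I}\sum_C\tau_{i,C}$.
By \eqref{eq:tan},
\[
f(T)-\pi|T|\le1-\frac2e+11\varepsilon+\frac1e\sum_{i\in I}
\Big(\Lambda+\frac1\kappa\sum_C\big(1-e^{-\tau_{i,C}}-(1-\xi)\tau_{i,C}\big)\Big).
\]
The term of $C$ is zero unless the door $(i,C)$ is open. It is largest at
$\tau_{i,C}=\Lambda$, where it equals
$\xi-(1-\xi)\Lambda=0.01473\ldots+o(1)\le0.015$.
\end{proof}

\begin{proposition}\label{prop:no}
In the NO case, every policy satisfies, in each region,
\[
\E\big[f(T)-\pi(|S|+|T|)\big]\le1-\frac2e+\frac{0.013925}e+11\varepsilon.
\]
\end{proposition}
\begin{proof}
Since $S$ is independent of $R$, we may fix $S$. Suppose that it contains
$4\kappa\mu_i$ keys of index $i$, and let $a_i\le1$ be the fraction of the
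triggers of index $i$ that lie in $\Gamma(S)$. Applying \eqref{eq:no} for each
of the four values of $j$, and using concavity, we get
$a_i\le1-e^{-\mu_i}+\varepsilon$. The index $i$ is live with probability at
most $\rho a_i$.

Take expectations in Proposition~\ref{prop:region}. The doors of index $i$
contribute at most $0.015\rho d_i/(e\kappa)=\pi d_i$, which is their price. The
keys of index $i$ have price $4\kappa\mu_i\pi=0.06\rho\mu_i/e$. As
$\Lambda\le0.1824$, the net contribution of index $i$ is at most
\[
\frac\rho e\big(0.1824(1-e^{-\mu_i}+\varepsilon)-0.06\mu_i\big)
\le\frac\rho e\big(0.1224-0.06\ln3.04+\varepsilon\big)\le\frac{0.0557\rho}e.
\]
Sum over $i$, and use $M\rho\le1/4$.
\end{proof}

We can now finish the proof of Theorem~\ref{thm:upper}. Sum
Proposition~\ref{prop:no} over the regions, and add the price
$\pi k\le0.982r/e$ of the whole budget. In the NO case this gives
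\[
\OPT\le\Big(1-\frac{1.004075}e+11\varepsilon\Big)r<0.6307r.
\]
Together with Proposition~\ref{prop:yes}, this is the claimed gap. The value of
a polynomial-time policy can be estimated by simulation. Since
$0.631(1-10^{-5})>0.6309$, a $0.631$-approximation would give
$\mathrm{NP}\subseteq\mathrm{BPP}$, and hence $\mathrm{NP}=\mathrm{RP}$. \qed

\medskip
The factor $0.631$ also holds for influence in the independent cascade model.
Replace each point by many copies, so that the seeds themselves are negligible,
and give each second-stage vertex an edge of probability $1$ to every copy of
every point that it covers.

\section{Lower Bound on Approximation Guarantee}\label{sect:lower}
In this section we improve the ratio $(1-1/e)^2$. Sect.~\ref{sect:prop}
establishes two structural properties, and Sect.~\ref{sect:proof} uses them to
analyze the algorithm.

\begin{theorem}\label{thm:lower}
For every fixed $\varepsilon>0$, \adseed{} has a randomized polynomial-time
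$(1/2-\varepsilon)$-approximation.
\end{theorem}

It is enough to prove the ratio $1/2-O(\varepsilon)$ when $1/\varepsilon\ge20$
is an integer. Set
\[
\gamma=\varepsilon^2,\qquad\delta=\gamma^6/2,\qquad
b=\frac1{\varepsilon\delta},\qquad m=\lceil\varepsilon k\rceil.
\]
Let $S^*$ be an optimal first stage, $k_1=|S^*|$ and $k_2=k-k_1$. By the
routine reductions in Appendix~\ref{app}, we may assume that $k_1$ is known,
that $8b/\varepsilon^3\le k\le n$, that all $p_v$ are positive, and that
$0<f(V)\le n^2\OPT/\varepsilon$. Put
\[
t=\lceil k_1/m\rceil+1,\qquad\ell=\lceil k_2/m\rceil,\qquad
\eta=\varepsilon^2f(V)/n^3\le\varepsilon\OPT/k.
\]
Note that $1\le\ell\le1/\varepsilon$. Let $A$ be the \emph{sample} obtained by
keeping each vertex of $R$ independently with probability $\gamma$.

\subsection{Some Properties of Optimal Policies}\label{sect:prop}
Partition $\Gamma(S^*)$ into sets $V_x\subseteq\Gamma(x)$, $x\in S^*$. The
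first lemma splits the optimum into a light part $L$, which consists of small
blocks, and a heavy part $H$, which uses each vertex only rarely.

\begin{lemma}\label{lem:split}
There are a fixed list $x_1^*,\dots,x_{tm}^*$ of vertices of $S^*$, and random
sets $L,H\subseteq\Gamma(S^*)$ coupled with $(R,A)$, such that:
\begin{enumerate}
\item $(L,H)$ is independent of $A$, $|L|+|H|\le\ell m$, and
$\E f(L\cup H)\ge(1-\gamma)\OPT$;
\item $L$ is a disjoint union of sets $L_j\subseteq\Gamma(x_j^*)\cap R$ with
$|L_j|\le b$, for $j=1,\dots,tm$;
\item $\Pr(H\cap V_x\neq\emptyset)\le\delta$ for all $x\in S^*$, and
$\Pr(v\in H)\le\gamma^2p_v$ for all $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $A$, $R^*$ and $W$ be independent random sets that contain each $v$
independently, with probabilities $\gamma p_v$, $p_v$ and
$(1-\gamma)/(1-\gamma p_v)$ respectively. The set $R=A\cup(R^*\cap W)$ contains
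$v$ with probability $p_v$, so $(R,A)$ has the correct distribution. Let $T^*$
be an optimal second stage for $S^*$ when the available set is $R^*$. Put
$T_x=T^*\cap V_x$ and $\mu_x=\E|T_x|$. By Markov's inequality, the event
$\calE_x=\{|T_x|>\mu_x/\delta\}$ has probability at most $\delta$.

Let $Q_x=\{v\in V_x:\Pr(\calE_x\mid v\in R^*)>\gamma^2\}$. Let
$N_x=|Q_x\cap R^*|$ and $\nu=\E N_x$. By the Cauchy--Schwarz inequality and
independence,
\[
\gamma^2\nu\le\E[N_x\mathbf 1_{\calE_x}]\le\sqrt{\delta(\nu^2+\nu)}.
\]
Therefore $\nu\le\delta/(\gamma^4-\delta)\le\gamma^2$.

Define $L_x'=T_x$ if $\calE_x$ fails, $L_x'=T_x\cap Q_x$ if $\calE_x$ holds and
$N_x=1$, and $L_x'=\emptyset$ otherwise. Set
\[
L=W\cap\bigcup_xL_x',\qquad H=T^*\setminus\bigcup_xL_x'.
\]
These sets depend only on $(R^*,W)$, and they are disjoint subsets of $T^*$.
Since $L\cup H\supseteq T^*\cap W$, Lemma~\ref{lem:sub} gives property~1.

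We have $|L_x'|\le\max\{1,\mu_x/\delta\}$. So $L_x'$ can be cut into
$1+\lfloor\varepsilon\mu_x\rfloor$ blocks of size at most $b$, and we list $x$
that many times. The list has length at most $k_1+\varepsilon k\le tm$, and we
pad it using empty blocks. As $L\subseteq R^*\cap W\subseteq R$, property~2
holds.

Finally, $H$ meets $V_x$ only if $\calE_x$ holds. If $v\in V_x\setminus Q_x$,
then $\Pr(v\in H)\le\Pr(v\in R^*,\calE_x)\le\gamma^2p_v$. If $v\in Q_x$, then
$v\in H$ requires that both $v$ and another vertex of $Q_x$ lie in $R^*$. This
has probability at most $p_v\nu\le\gamma^2p_v$.
\end{proof}

The second lemma bounds the value of $H$ by the progress of a greedy rule on
the sample. To \emph{extend a set $Z$ by $x\in X$}, repeat the following $\ell$
times: add the vertex of $\Gamma(x)\cap A$, not yet in the set, whose marginal
value is largest. Ties are broken by a fixed order, and nothing is added if
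there is no such vertex.

\begin{lemma}\label{lem:heavy}
Let $Z$ be obtained from $\emptyset$ by extending by a fixed sequence of
first-stage vertices. Let $Z^x$ be the extension of $Z$ by $x$, let
$D^x=f(Z^x)-f(Z)$, and let $d^*=\max_{x\in X}\E D^x$. Then
\[
\E f(H\mid Z)\le d^*\Big(\frac{\E|H|}\ell+2\gamma k\Big)+\gamma\,\E f(Z).
\]
\end{lemma}
\begin{proof}
Fix $x\in S^*$ and $v\in V_x$. Let $g_v(A)$ be the marginal value of $v$ at the
moment it is added in the whole run that produces $Z^x$ from $\emptyset$, and
let $g_v(A)=0$ if $v$ is never added. We claim that
\begin{equation}\label{eq:insert}
f(v\mid Z^x)\le g_v(A\cup\{v\})+D^x/\ell,
\end{equation}
where $Z^x$ and $D^x$ refer to the run on $A$. The runs on $A$ and on
$A\cup\{v\}$ agree until the latter adds $v$. If it does, its current set is
contained in $Z^x$, and so $g_v(A\cup\{v\})\ge f(v\mid Z^x)$. If it never does,
the two runs coincide, and $v$ was a candidate in each of the last $\ell$
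choices. Each of these gained at least $f(v\mid Z^x)$, so
$D^x\ge\ell f(v\mid Z^x)$. This proves \eqref{eq:insert}.

By submodularity,
\[
f(H\mid Z)\le\sum_{x\in S^*}\Big(\mathbf 1\{H\cap V_x\neq\emptyset\}D^x
+\sum_{v\in H\cap V_x}f(v\mid Z^x)\Big).
\]
The set $H$ is independent of $A$. Moreover
$\E g_v(A\cup\{v\})=\E g_v(A)/(\gamma p_v)$, because $g_v(A)=0$ when
$v\notin A$. So \eqref{eq:insert} and property~3 of Lemma~\ref{lem:split} give
\[
\E f(H\mid Z)\le\delta kd^*+\frac{d^*\,\E|H|}\ell
+\gamma\sum_{x\in S^*}\sum_{v\in V_x}\E g_v(A).
\]
The sets $V_x$ are disjoint. In the double sum, the vertices added while
building $Z$ therefore contribute at most $\E f(Z)$ in total. Those added in
the extension by $x$ contribute at most $d^*$ for each $x$. Since
$\delta\le\gamma$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}\label{sect:proof}
We first describe a procedure that slightly exceeds the budget and looks at all
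of $R$. Both defects are removed at the end. It produces a list of first-stage
vertices and a set $T$.

\paragraph{Phase 1: building layers}
Let $Z_0=\emptyset$. For $i=1,\dots,m$, append to the list the vertex $x$ that
maximizes the expected gain from extending $Z_{i-1}$ by $x$, and let $Z_i$ be
this extension. We call $Z_i\setminus Z_{i-1}$ \emph{layer} $i$, and we write
$D_i=f(Z_i)-f(Z_{i-1})$.

\paragraph{Phase 2: trading layers for blocks}
This phase adds \emph{blocks} and drops layers. At all times $T$ is the union
of the blocks and the remaining layers, so initially $T=Z_m$. A counter $N$
starts at $\ell m$. The run is \emph{frozen} from the first moment at which
$N>(\ell+1)m$.

There are rounds $i=m,m-1,\dots,1$, with $t$ steps each. At a step of round
$i$, the \emph{state} $\sigma$ consists of $R$, $T$, $D_i$, and whether the run
is frozen. For a probability vector $y$ on $X$, let $G_\sigma(y)$ be the value
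of the following linear program. It has a variable $w_{x,B}\ge0$ for each
$x\in X$ and each $B\subseteq\Gamma(x)\cap R$ with $|B|\le b$.
\[
\max\ \sum_{x,B}w_{x,B}\Big(f(B\mid T)-\frac{|B|D_i}\ell\Big)
\quad\text{s.t.}\quad\sum_Bw_{x,B}\le y_x\ \ (x\in X),\quad
\sum_{x,B}w_{x,B}|B|\le\frac\ell t.
\]
In a frozen state we require $w=0$. The step is as follows.
\begin{enumerate}
\item Choose $y$ to maximize $\E G_\sigma(y)$, where the expectation is over
the state, given the earlier vectors $y$ and the list so far. Draw $x$ from $y$
and append it to the list.
\item Let $w$ be an optimal solution for the actual state, found by a fixed
rule. Choose the block $B$ with probability $w_{x,B}/y_x$, and $B=\emptyset$
with the remaining probability. Add $B$ to $T$ and $|B|$ to $N$. Record the
number $\varphi=\frac1\ell\sum_{x',B'}w_{x',B'}|B'|\le1/t$.
\end{enumerate}
At the end of round $i$, let $\Phi\le1$ be the sum of the numbers recorded in
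this round. With probability $\Phi$, drop layer $i$ and subtract $\ell$ from
$N$.

\medskip
The maximizations over $x$ in Phase~1 and over $y$ in Phase~2 are carried out
on independent simulations, with expected additive error at most $\eta$
(Appendix~\ref{app}). Thus the list is independent of the actual $(R,A)$, and
it can be computed in the first stage. The list has length $(t+1)m$, and
$|T|\le N\le(\ell+1)m+b\le(\ell+2)m$.

Let $\ALG$ be the final value of $\E f(T)$. Let $d_i=\E D_i$ and
$u=\sum_id_i=\E f(Z_m)$. We start by showing that trading does no harm on
average.

\begin{proposition}\label{prop:mono}
We have $\ALG-u\ge\sum_{\text{steps}}\E G_\sigma(y)\ge0$. Moreover,
$\E f(T)\le\ALG+d_i$ at every step of round $i$.
\end{proposition}
\begin{proof}
Given the past, a step adds $\sum_{x,B}w_{x,B}f(B\mid T)$ to $f(T)$ in
expectation. The set $Z_{i-1}$ stays in $T$ throughout round $i$, so dropping
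layer $i$ loses at most $D_i$. The expected loss is thus at most
$\E[\Phi D_i]$, which is exactly the total of the terms subtracted in the
linear programs of the round. Hence the round increases $\E f(T)$ by at least
the sum of its values $\E G_\sigma(y)$. These are nonnegative, as $w=0$ is
feasible.

In particular, $\E f(T)\le\ALG$ at the end of every round. Within round $i$,
the set $T$ only grows until the layer is dropped, which gives the second
claim.
\end{proof}

Next, freezing is unlikely even if we condition on the optimum.

\begin{proposition}\label{prop:freeze}
Given $(R,A,L,H)$, the run freezes with probability at most $\varepsilon$.
\end{proposition}
\begin{proof}
Consider the process with increment $|B|-\ell\varphi$ at each step, and with
increment $\ell(\Phi-\mathbf 1\{\text{drop}\})$ at the end of each round. The
vertex $x$, the block and the drop are drawn with fresh randomness. So this
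process is a martingale, also when $(R,A,L,H)$ is given. Its variance is at
most $tm\cdot b\ell/t+m\ell^2\le2mb/\varepsilon$. At any time, $N-\ell m$
exceeds it by at most $\ell\le m/2$. Freezing therefore requires the martingale
to reach $m/2$. By Doob's maximal inequality, this has probability at most
$8b/(\varepsilon m)\le\varepsilon$.
\end{proof}

The last proposition is where the two parts of the optimum meet. The light part
pays the price $d_i/\ell$ per vertex in the linear program. The heavy part is
worth at most about the same amount per vertex, by Lemma~\ref{lem:heavy}.

\begin{proposition}\label{prop:step}
At every step of round $i$,
\[
\E G_\sigma(y)\ge\frac{(1-2\varepsilon)\OPT-(1+\varepsilon)\ALG
-(1+3\varepsilon)m(d_i+\eta)}{tm}-\eta.
\]
\end{proposition}
\begin{proof}
Let $y^*$ be the distribution of a uniformly random entry of the list in
Lemma~\ref{lem:split}. It is a fixed vector, so
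$\E G_\sigma(y)\ge\E G_\sigma(y^*)-\eta$. If the run is not frozen, we may give
weight $1/(tm)$ to each pair $(x_j^*,L_j)$. This is feasible for $y^*$ because
$|L|\le\ell m$. Since $Z_{i-1}\subseteq T$,
\[
\sum_jf(L_j\mid T)\ge f(L\mid T)\ge f(L\cup H)-f(T)-f(H\mid Z_{i-1}).
\]
Therefore, in every state,
\[
tm\,G_\sigma(y^*)\ge\mathbf 1\{\text{not frozen}\}f(L\cup H)-f(T)
-f(H\mid Z_{i-1})-\frac{|L|D_i}\ell.
\]
We take the expectation of each term on the right. The first is at least
$(1-\varepsilon)(1-\gamma)\OPT$, by Proposition~\ref{prop:freeze} and
Lemma~\ref{lem:split}. The second is at most $\ALG+d_i$, by
Proposition~\ref{prop:mono}. For the third, apply Lemma~\ref{lem:heavy} given
the first $i-1$ entries of our list, and then average. By the choice made in
Phase~1, the average of $d^*$ is at most $d_i+\eta$. Also
$\E f(Z_{i-1})\le u\le\ALG$. So the third term is at most
\[
(d_i+\eta)\big(\E|H|/\ell+2\gamma k\big)+\gamma\ALG.
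\]
The fourth equals $d_i\,\E|L|/\ell$, because $L$ is independent of $D_i$. It
remains to use $|L|+|H|\le\ell m$, $2\gamma k\le2\varepsilon m$,
$1\le\varepsilon m$ and $\gamma\le\varepsilon$.
\end{proof}

Sum Proposition~\ref{prop:step} over all $tm$ steps. The terms with $\eta$ add
up to at most $(t+2)m\eta\le5k\eta\le5\varepsilon\OPT$. With
Proposition~\ref{prop:mono}, we get
\[
\ALG-u\ge(1-7\varepsilon)\OPT-(1+\varepsilon)\ALG-(1+3\varepsilon)u.
\]
Since $u\le\ALG$, it follows that
$(2+4\varepsilon)\ALG\ge(1-7\varepsilon)\OPT$.

We now turn the procedure into a feasible policy. Let $a_1=(t+1)m$,
$a_2=(\ell+2)m$ and $\theta=k/(k+6m)=1-O(\varepsilon)$. Then
$\theta(a_1+a_2)\le k$. Keep $\lfloor\theta a_1\rfloor$ uniformly random
positions of the list, and open the set $S$ of vertices at these positions.
After observing $R\cap\Gamma(S)$, draw the availability of all other vertices
afresh. The completed set has the distribution of $R$, and it is independent of
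the entire first stage. Compute $T$ from it, using the full list.

Assign each vertex of $T$ to one position that supplied it, and delete the
vertex if that position was not kept. The surviving vertices lie in
$\Gamma(S)$ and are truly available. If there are more than
$\lfloor\theta a_2\rfloor$ of them, keep that many at random. The budget is now
respected. Given the run, each vertex of $T$ survives with probability at least
$(\theta-1/m)^2=1-O(\varepsilon)$. By Lemma~\ref{lem:sub}, the policy has value
at least $(1/2-O(\varepsilon))\OPT$. This proves Theorem~\ref{thm:lower}. \qed

\section{Alternative Models}\label{sect:alt}
Theorem~\ref{thm:upper} applies to every model that contains \adseed.
Theorem~\ref{thm:lower} uses both independence and unit costs, and we now check
that neither can be dropped. We start from an instance $(U,\calC,\kappa)$ of
Theorem~\ref{thm:feige}, with $\varepsilon$ arbitrarily small, and normalize
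the total weight to $1$.

\paragraph{Correlated availability}
If $R$ may have any explicitly given distribution, no constant ratio above
$(1-1/e)^2$ is possible unless $\mathrm{NP}=\mathrm{RP}$. Let $X=\calC$,
$V=U\times\calC$ and $k=2\kappa$. The vertex $(u,C')$ covers $C'$, and it is
adjacent to every $C\ni u$. Let $R=\{u\}\times\calC$ for a uniform $u\in U$. In
the YES case $\OPT=1$. In the NO case, a policy that opens $a\kappa$ vertices
has value at most
\[
(1-e^{-a}+\varepsilon)(1-e^{-(2-a)}+\varepsilon)\le(1-1/e)^2+3\varepsilon.
\]

\paragraph{Non-uniform costs}
If first-stage vertices may cost more than second-stage vertices, the same is
true of ratios above $1-e^{-(1-1/e)}<1/2$, even when every $p_v$ is $1$. A
tight hardness result for a restricted form of this model appears
in~\cite{RSS15}, and we claim no novelty for the bound. We include it because
it is quick to derive from Lemma~\ref{lem:even}.

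Let $X=\calC$, with cost $c=\lceil(e-2)\kappa\rceil$ per vertex. The neighbors
of $C$ are the vertices $(C,C')$, $C'\in\calC$. Each has cost $1$ and covers
$C\times C'\subseteq U\times U$. The budget is $\kappa(c+\kappa)$, so $\OPT=1$
in the YES case. In the NO case, suppose that $\kappa\tau_C$ neighbors of each
open $C$ are selected. By \eqref{eq:tan},
$1-e^{-\tau_C}\le(c+\kappa\tau_C)/(e\kappa)$. Hence
$\frac1\kappa\sum_C(1-e^{-\tau_C})\le1-1/e+o(1)$. By \eqref{eq:no} and
Lemma~\ref{lem:even}, the covered weight is at most
$1-e^{-(1-1/e)}+2\varepsilon+o(1)$.

\section{Conclusion and Open Problems}
Adaptive seeding is strictly harder to approximate than one-stage seeding. Its
threshold is at most $0.631$ by Theorem~\ref{thm:upper}, and at least $1/2$ by
Theorem~\ref{thm:lower}. Both proofs turn on first-stage vertices whose
neighbors are needed in large numbers but with small probability.

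The main remaining problem is to find the exact threshold. We expect that
neither of our constants is optimal. The reduction gains only from the first
trigger in each region, and the algorithm never adds a large block in response
to the set that is actually available. It would also be interesting to know
whether coverage functions admit a better ratio than general submodular
functions, and whether the ratio $1/2$ can be approached without enumerating
all blocks of size $\mathrm{poly}(1/\varepsilon)$.

\appendix
\section{Reductions and Sampling in Sect.~\ref{sect:lower}}\label{app}
Delete the vertices of $V$ that have no neighbor or have $p_v=0$. We may assume
that $2\le k\le n$ and $\OPT>0$.

\paragraph{Small probabilities}
Let $p_0=\varepsilon/n$ and $V_0=\{v:p_v<p_0\}$. Form a second instance by
raising $p_v$ to $p_0$ on $V_0$ and using the monotone submodular function
\[
f'(T)=f(T\setminus V_0)+\sum_{v\in T\cap V_0}\frac{p_v}{p_0}f(\{v\}).
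\]
The two instances agree outside $V_0$. For each $v\in V_0$, the product of its
probability and its singleton value is the same in both. In each of them, $V_0$
contains an available vertex with probability at most $\varepsilon$.

A policy for either instance can be converted into a policy for the other as
follows. Open the same set $S$. If $|S|<k$ and some vertex of
$V_0\cap\Gamma(S)$ is available, select one such vertex and stop. Otherwise,
simulate the availability of $V_0$, run the given policy, and select
$T\setminus V_0$. By subadditivity, the given policy has value at most
\[
\E f(T\setminus V_0)+\E\Big[\mathbf 1\{|S|<k\}
\sum_{v\in V_0\cap\Gamma(S)}p_vf(\{v\})\Big].
\]
The converted policy collects at least a $1-\varepsilon$ fraction of each of
the two terms. So, at a loss of $(1-\varepsilon)^2$, we may assume that
$p_v\ge p_0$ for all $v$. Then $\OPT\ge p_0f(\{v\})$ for every $v$, and hence
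$f(V)\le n^2\OPT/\varepsilon$.

\paragraph{Estimating expectations}
Every quantity that we estimate lies in $[0,f(V)]$, and
$\eta/f(V)=\varepsilon^2/n^3$. By Hoeffding's inequality and a union bound,
polynomially many simulations suffice to estimate any $2^{\mathrm{poly}(n)}$
such expectations to within $\eta/8$, except with probability $\eta/(2f(V))$.
This settles the choice of $x$ in Phase~1.

In Phase~2, we have $|G_\sigma(y)-G_\sigma(y')|\le f(V)\|y-y'\|_1$. To see
this, scale down the variables of each $x$ with $y_x'<y_x$ in an optimal
solution for $y$. The simplex has a net of size $2^{\mathrm{poly}(n)}$ and
$\ell_1$-radius $\eta/(16f(V))$. So, except with the probability above, the
sample average of $G_\sigma(y)$ is within $\eta/4$ of its mean for all $y$ at
once. Maximizing this average over $y$ is a single linear program, with one
copy of the variables $w$ for each sampled state. It has polynomial size
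because $b$ is constant. The maximizer has expected error at most $\eta$.
States are sampled by drawing a fresh $(R,A)$ and replaying the earlier steps
with the stored vectors and list.

\paragraph{Small budgets and the value of $k_1$}
If $k<8b/\varepsilon^3$, enumerate all first stages, estimate their values with
the second stage solved exhaustively, and take the best. Otherwise, run the
first stage of the algorithm for each $k_1\in\{1,\dots,k-1\}$, estimate the
value of each resulting policy by simulation, and keep the best. In both cases
the expected loss is at most $\eta$.

\end{document}
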